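\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Counting subrepresentations by interpolation]
{Counting the subrepresentations of a general\\
quiver representation by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A binary form $f$ of degree $n-1$ is determined by its values at $n$ distinct
points $(1,z_1),\dots,(1,z_n)$, through Lagrange's formula
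\begin{equation}\label{eqlagrange}
f(u,v)=\sum_{i=1}^n f(1,z_i)\prod_{j\neq i}\frac{v-z_ju}{z_i-z_j}.
\end{equation}
Every ingredient of this formula has a meaning for the Kronecker quiver
$x\rightrightarrows y$. Let $V$ be the representation of dimension $(n,n)$
given by the identity matrix and $\diag(z_1,\dots,z_n)$. It has $n$
subrepresentations of dimension $\beta=(n-1,n-1)$, one for each coordinate
hyperplane. A representation of dimension $(1,1)$ is a pair of scalars
$(u,v)$, and the $n$ quotients of $V$ are the pairs $(1,z_i)$. The forms of
degree $n-1$ in $u,v$ are the semi-invariants of weight
$\langle\beta,\cdot\rangle$, where $\langle\cdot,\cdot\rangle$ denotes the
Euler form. So (\ref{eqlagrange}) recovers a semi-invariant from its values on
the quotients of $V$.

We will show directly that such a formula holds for every quiver $Q$ without
oriented cycles, over an algebraically closed field of any characteristic.
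Let $\alpha=\beta+\gamma$ be dimension vectors. Write $N(\beta,\alpha)$ for
the number of subrepresentations of dimension $\beta$ in a general
representation of dimension $\alpha$. Write $M(\beta,\alpha)$ for the
dimension of $\SI(Q,\gamma)_{\langle\beta,\cdot\rangle}$, the space of
semi-invariants of weight $\langle\beta,\cdot\rangle$ in dimension $\gamma$.
The formula gives an elementary proof of the following theorem of Derksen,
Schofield and Weyman.

\begin{theorem}[\cite{DSW}]\label{theo1}
The numbers $N(\beta,\alpha)$ and $M(\beta,\alpha)$ are equal whenever
$\langle\beta,\gamma\rangle=0$.
\end{theorem}

In \cite{DSW} both numbers are expanded in Littlewood-Richardson coefficients.
For $N(\beta,\alpha)$ this takes Schubert calculus and Crawley-Boevey's
results on the class and the reducedness of the scheme of subrepresentations
(\cite{CB}). For $M(\beta,\alpha)$ it takes Cauchy's formula, the spanning
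theorem of \cite{DW,SV}, the straightening law and, in positive
characteristic, good filtrations. Fei (\cite{Fei}) has recently recovered the
theorem in a study of flags of subrepresentations, again through Chern classes
and the Cauchy and Littlewood-Richardson identities. For Schubert problems in
a Grassmannian, Belkale (\cite{Be}) attached linearly independent invariants
to the points of intersection. The same construction for quivers appears in
\cite[Section~7]{DSW}. It explains the inequality $N\leq M$, but there the
semi-invariants so obtained are known to span only because of
Theorem~\ref{theo1}.

Our proof computes neither number. Let $c$ be Schofield's determinant, and let
$U_1,\dots,U_N$ be the $\beta$-dimensional subrepresentations of a general
$V$. For $f\in\SI(Q,\gamma)_{\langle\beta,\cdot\rangle}$ we prove that
\begin{equation}\label{eqmain}
f(W)=\sum_{i} f(V/U_i)\,\frac{c(U_i,W)}{c(U_i,V/U_i)}.
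\end{equation}
The denominators are the Jacobians of the equations that define the $U_i$.
Hence the right-hand side is a sum of residues, and has no poles as a function
of $V$. It is then an invariant polynomial in $V$, so it does not depend on
$V$. We find its value by choosing a $V$ which has $W$ as a quotient.

To our knowledge this argument is new. The auxiliary lemmas are known; we
credit them where they occur and prove all of them. We take for granted only
basic algebraic geometry: the Nullstellensatz, the Jacobian criterion, the
theorems on fiber dimension, completeness of Grassmannians, finiteness of
proper maps between affine varieties, and the extension of regular functions
across a subset of codimension at least two in affine space.

Sections~\ref{sec3} and~\ref{sec4} contain the proof when the polynomial $c$
is nonzero. In Section~\ref{sec5} we check that otherwise both numbers vanish.
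Some consequences are collected in Section~\ref{sec6}.

\section{Basic Notation}\label{sec2}

The base field $K$ is algebraically closed. The finite quiver $Q$ has vertex
set $Q_0$, arrow set $Q_1$ and no oriented cycles. An arrow $a$ goes from $ta$
to $ha$. The group $\GL(Q,\gamma)=\prod_x\GL(\gamma(x))$ acts on
$$
\Rep(Q,\gamma)=\bigoplus_{a\in Q_1}\Hom(K^{\gamma(ta)},K^{\gamma(ha)})
$$
by $(gW)(a)=g(ha)W(a)g(ta)^{-1}$. A property holds for a \emph{general} point
of an irreducible variety if it holds on a nonempty open subset.

For $U\in\Rep(Q,\beta)$ and $W\in\Rep(Q,\gamma)$, the space $\Hom_Q(U,W)$ is
the kernel of
\begin{gather*}
d^U_W:\bigoplus_{x\in Q_0}\Hom(K^{\beta(x)},K^{\gamma(x)})\longrightarrow
\bigoplus_{a\in Q_1}\Hom(K^{\beta(ta)},K^{\gamma(ha)}),\\
d^U_W(\phi)(a)=W(a)\phi(ta)-\phi(ha)U(a).
\end{gather*}
The dimension of the source minus that of the target is the Euler form
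$$
\langle\beta,\gamma\rangle=\sum_{x\in Q_0}\beta(x)\gamma(x)
-\sum_{a\in Q_1}\beta(ta)\gamma(ha).
$$

Put $\alpha=\beta+\gamma$ and
$\Grass(\beta,\alpha)=\prod_x\Grass(\beta(x),\alpha(x))$. As in \cite{S2}, let
$$
Z\subseteq\Rep(Q,\alpha)\times\Grass(\beta,\alpha)
$$
be the closed set of pairs $(V,U)$ in which $U$ is a subrepresentation of $V$.
The projection $q:Z\to\Rep(Q,\alpha)$ is proper. Fixing $U$ imposes
$\sum_a\beta(ta)\gamma(ha)$ independent linear conditions on $V$, and $Z$ is a
vector bundle over $\Grass(\beta,\alpha)$. Thus $Z$ is irreducible and
\begin{equation}\label{eqdim}
\dim Z=\dim\Rep(Q,\alpha)+\langle\beta,\gamma\rangle.
\end{equation}

From now on $\langle\beta,\gamma\rangle=0$, unless we say otherwise. The
weight $\langle\beta,\cdot\rangle$ is the character
$$
\sigma(g)=\prod_{x\in Q_0}\det g(x)^{\beta(x)}
\prod_{a\in Q_1}\det g(ha)^{-\beta(ta)}
$$
of $\GL(Q,\gamma)$. The space $\SI(Q,\gamma)_\sigma$ consists of the
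polynomials $f$ on $\Rep(Q,\gamma)$ with
\begin{equation}\label{eqf}
f(gW)=\sigma(g)^{-1}f(W).
\end{equation}
In the standard bases, taken in some fixed order, $d^U_W$ is a square matrix.
Following \cite{S1} we set
$$
c(U,W)=\det d^U_W.
$$
This vanishes exactly when $\Hom_Q(U,W)\neq0$. Changing bases in $U$ and $W$
composes $d^U_W$ with the induced automorphisms of its source and target.
Taking their determinants, we find
\begin{equation}\label{eqc}
c(g'U,gW)=\chi(g')\,\sigma(g)^{-1}c(U,W)
\end{equation}
for a character $\chi$ of $\GL(Q,\beta)$. In particular
$c(U,\cdot)\in\SI(Q,\gamma)_\sigma$.

We call $V\in\Rep(Q,\alpha)$ \emph{transverse} if $\Hom_Q(U,V/U)=0$ for every
subrepresentation $U\subseteq V$ of dimension $\beta$.

\section{The inequality $N(\beta,\alpha)\leq M(\beta,\alpha)$}\label{sec3}

In this section and the next we assume that $c$ is not the zero polynomial.

We begin with equations for $Z$. Split
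$K^{\alpha(x)}=K^{\beta(x)}\oplus K^{\gamma(x)}$. Let $Z^\circ\subseteq Z$ be
the open set on which each $U(x)$ is the graph of a linear map
$X(x):K^{\beta(x)}\to K^{\gamma(x)}$. For any $V$ and any family $X$ of such
maps, write
$$
\begin{pmatrix}1&0\\-X(ha)&1\end{pmatrix}V(a)
\begin{pmatrix}1&0\\X(ta)&1\end{pmatrix}
=\begin{pmatrix}U_X(a)&*\\F_X(a)&W_X(a)\end{pmatrix}.
$$
Explicitly, if
$V(a)=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, then
\begin{gather*}
U_X(a)=A+BX(ta),\qquad W_X(a)=D-X(ha)B,\\
F_X(a)=C+DX(ta)-X(ha)A-X(ha)BX(ta).
\end{gather*}
The graph of $X$ is a subrepresentation if and only if $F_X=0$. In that case
it is isomorphic to $U_X$, and the quotient is isomorphic to $W_X$. The system
$F_X=0$ has as many equations as $X$ has entries. The derivative of $F_X(a)$
with respect to $X$ in a direction $\phi$ is $W_X(a)\phi(ta)-\phi(ha)U_X(a)$.
Therefore
\begin{equation}\label{eqjac}
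\det(\partial F_X/\partial X)=c(U_X,W_X).
\end{equation}
This is the tangent space calculation of \cite{S2}, written in coordinates.

\begin{lemma}\label{lemgeneral}\
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $V$ is transverse, then $q^{-1}(V)$ is finite.
\item The map $q$ is dominant, and a general $V$ is transverse.
\item The representations that are isomorphic to a quotient of some transverse
$V$ are dense in $\Rep(Q,\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $(V,U)\in Z$ with $\Hom_Q(U,V/U)=0$ is isolated in its fiber: choose
bases in which $U$ is the graph of $X=0$, and use (\ref{eqjac}). This
gives~(a).

The map $Z^\circ\to\Rep(Q,\beta)\times\Rep(Q,\gamma)$,
$(V,X)\mapsto(U_X,W_X)$, is onto, since it sends $(U\oplus W,0)$ to $(U,W)$.
So the open set $Z'\subseteq Z^\circ$ where $c(U_X,W_X)\neq0$ is nonempty. Its
points are isolated in their fibers, and $\dim Z=\dim\Rep(Q,\alpha)$, so $q$
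is dominant. The closed set $q(Z\setminus Z')$ has dimension less than
$\dim Z$. Its complement $\Omega$ is thus nonempty, and consists of transverse
representations. This gives (b).

Finally, $q^{-1}(\Omega)$ is a nonempty open subset of $Z^\circ$. Its image
under the surjection $Z^\circ\to\Rep(Q,\gamma)$ is dense, which gives (c).
\end{proof}

Let $V$ be transverse, let $U_1,\dots,U_k$ be its subrepresentations of
dimension $\beta$, and put $W_i=V/U_i$. We choose bases in all $U_i$ and
$W_i$. The next observation is taken from \cite[Section~7]{DSW}; compare
\cite{Be}.

\begin{lemma}\label{lemorth}
We have $c(U_i,W_j)\neq0$ if and only if $i=j$. Consequently the
semi-invariants $c(U_1,\cdot),\dots,c(U_k,\cdot)$ are linearly independent.
\end{lemma}

\begin{proof}
Transversality says that $c(U_i,W_i)\neq0$. If $i\neq j$, then
$U_i\not\subseteq U_j$, so the composition $U_i\to V\to W_j$ is a nonzero
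morphism.
\end{proof}

Taking $V$ general, we get $N(\beta,\alpha)\leq M(\beta,\alpha)$.

\section{The inequality $M(\beta,\alpha)\leq N(\beta,\alpha)$}\label{sec4}

If $F$ and $G$ are polynomials in one variable and $F$ is monic with simple
roots, then $\sum_{F(z)=0}G(z)/F'(z)$ is a polynomial in the coefficients of
$F$ and $G$. We need the version of this fact in several variables. It belongs
to the classical theory of residues, which goes back to Euler and Jacobi (see
\cite{SS} for an algebraic account). The proof below is the usual one by the
transformation law, and its last step is a case of Wiebe's lemma (\cite{Wi}).

\begin{lemma}\label{lemres}
Let $Y$ be an affine variety with coordinate ring $R$. Let
$F_1,\dots,F_m,G\in R[X_1,\dots,X_m]$ and $J=\det(\partial F_i/\partial X_j)$.
Assume that the zero set of $F=(F_1,\dots,F_m)$ in $Y\times K^m$ is proper
over $Y$. Then there is an $r\in R$ such that
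$$
r(y)=\sum_{z:\,F(y,z)=0}\frac{G(y,z)}{J(y,z)}
$$
for every $y\in Y$ at which none of the denominators is zero.
\end{lemma}

\begin{proof}
The zero set is affine and proper over $Y$, hence finite over $Y$. So each
$X_i$ satisfies a monic equation on it, and by the Nullstellensatz the ideal
$(F)$ contains a monic polynomial $p_i\in R[X_i]$ of some degree $n_i\geq1$.
Using column vectors, write $p=EF$ with $E$ a square matrix over $R[X]$. For
$H\in R[X]$, let $\lambda(H)$ be the coefficient of $\prod_iX_i^{n_i-1}$ in
the remainder of $H$ on division by $p_1,\dots,p_m$. We take
$$
r=\lambda(G\det E).
$$
This construction commutes with evaluation at $y$. To verify the formula we
may therefore assume that $R=K$ and that $J$ is nonzero at all zeros of $F$.
Then the zeros are finite in number and the ideal $(F)$ is radical.

For each zero $z$, write $F=P_z\cdot(X-z)$ with $P_z$ a square matrix over
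$K[X]$. The polynomial $\det P_z$ has the value $J(z)$ at $z$. It vanishes at
any other zero $z'$, because $P_z(z')$ kills $z'-z$. Hence
$$
G\equiv\sum_z\frac{G(z)}{J(z)}\det P_z \mod (F).
$$
By Cramer's rule, multiplication by $\det E$ sends $(F)$ into the ideal $(p)$,
on which $\lambda$ vanishes. So it suffices to show that
$\lambda(\det(EP_z))=1$.

Both $EP_z$ and $\Delta=\diag\big(p_i/(X_i-z_i)\big)$ are solutions $P$ of
$P\cdot(X-z)=p$, and clearly $\lambda(\det\Delta)=1$. We claim that any two
solutions $P,P'$ have the same determinant modulo $(p)$. Exchanging one row at
a time, we may assume that they differ only in row $i$. Then
$\det P-\det P'=\det P''$, where $P''$ is obtained from $P$ by subtracting row
$i$ of $P'$ from row $i$. The vector $P''\cdot(X-z)$ is $p$ with $p_i$
replaced by $0$. By Cramer's rule, $(X_i-z_i)\det P''$ lies in the ideal
generated by the $p_j$ with $j\neq i$. These do not involve $X_i$, so
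$X_i-z_i$ is not a zero divisor modulo them. Thus $\det P''\in(p)$.
\end{proof}

We come to the main step.

\begin{proposition}\label{propmain}
Let $V$ be transverse, with $\beta$-dimensional subrepresentations
$U_1,\dots,U_k$ and quotients $W_i=V/U_i$. Then for all
$f\in\SI(Q,\gamma)_\sigma$ and $W\in\Rep(Q,\gamma)$ we have
$$
f(W)=\sum_{i=1}^k f(W_i)\,\frac{c(U_i,W)}{c(U_i,W_i)}.
$$
\end{proposition}

\begin{proof}
Fix $f$ and call the right-hand side $T_W(V)$. By (\ref{eqf}) and (\ref{eqc}),
no summand depends on the bases chosen in $U_i$ and $W_i$. So $T_W(V)$ depends
only on $W$ and the isomorphism class of $V$.

\smallskip
\emph{Step 1: $T_W$ extends to a polynomial on $\Rep(Q,\alpha)$.}
Let $\Sigma$ be the closed set over which the fibers of $q$ are infinite. By
Lemma~\ref{lemgeneral} we have $q^{-1}(\Sigma)\neq Z$, so
$$
\dim\Sigma<\dim q^{-1}(\Sigma)<\dim Z=\dim\Rep(Q,\alpha)
$$
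if $\Sigma$ is nonempty. Hence $\Sigma$ has codimension at least two.

Let $V'\notin\Sigma$. At each vertex, the finitely many $\beta$-dimensional
subrepresentations of $V'$ have a common complement. After a change of bases
we may therefore assume that $q^{-1}(V')\subseteq Z^\circ$. Choose an affine
open neighborhood $Y$ of $V'$ that avoids the closed set
$q(Z\setminus Z^\circ)$. The zero set of $F_X$ over $Y$ is then all of
$q^{-1}(Y)$, so it is proper over $Y$. Apply Lemma~\ref{lemres} with
$$
G=f(W_X)\,c(U_X,W).
$$
In view of (\ref{eqjac}), we obtain a regular function on $Y$ which equals
$T_W$ at every transverse point of $Y$. Transverse points are dense, so these
functions agree on overlaps as $V'$ varies. They define a regular function
outside $\Sigma$, and this extends to a polynomial, which we also call $T_W$.

\smallskip
\emph{Step 2: $T_W(V)$ does not depend on $V$.}
As $Q$ has no oriented cycles, there is a function $\ell:Q_0\to\Z$ with
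$\ell(ha)>\ell(ta)$ for all $a$. Put $V_s(a)=s^{\ell(ha)-\ell(ta)}V(a)$ for
$s\in K$. Then $V_s\cong V$ for $s\neq0$, and $V_0=0$. The polynomial
$s\mapsto T_W(V_s)$ is constant for $s\neq0$, so $T_W(V)=T_W(0)$.

\smallskip
\emph{Step 3: $T_W(V)=f(W)$.}
For fixed $V$ both sides are polynomials in $W$. By Lemma~\ref{lemgeneral}(c)
we may assume that $W$ is a quotient of some transverse representation, and by
Step~2 we may take $V$ to be that representation. Then $W=W_j$ for some $j$,
in suitable bases. By Lemma~\ref{lemorth} only the $j$-th summand survives,
and it equals $f(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
Suppose that $c\neq0$. A general $V$ is transverse by Lemma~\ref{lemgeneral}.
The semi-invariants $c(U_i,\cdot)$ attached to its $\beta$-dimensional
subrepresentations are independent by Lemma~\ref{lemorth}, and they span
$\SI(Q,\gamma)_\sigma$ by Proposition~\ref{propmain}. Hence
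$N(\beta,\alpha)=M(\beta,\alpha)$. If $c=0$, then both numbers are zero by
Proposition~\ref{propzero} below.
\end{proof}

\section{The degenerate case}\label{sec5}

The case $c=0$ could be quoted from \cite{CB} and \cite{DW}. To keep the proof
independent of those results, we treat it with Schofield's generic rank
argument (\cite[Section~5]{S2}) and King's one-parameter subgroups
(\cite{Ki}). These two ideas are combined in a similar way in \cite{BVW}. In
the following lemma $\langle\beta,\gamma\rangle$ is arbitrary.

\begin{lemma}[\cite{S2}]\label{lemsch}
Suppose that $d^U_W$ fails to be surjective for all $U\in\Rep(Q,\beta)$ and
$W\in\Rep(Q,\gamma)$. Then every $W\in\Rep(Q,\gamma)$ has a quotient whose
dimension vector $\varepsilon$ satisfies $\langle\beta,\varepsilon\rangle<0$.
\end{lemma}

\begin{proof}
We use induction on $\sum_x\gamma(x)$. Put $e=\langle\beta,\gamma\rangle$. If
$e<0$, then $W$ itself will do, so let $e\geq0$. The hypothesis says that
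$\dim\Hom_Q(U,W)>e$ at every point of $S=\Rep(Q,\beta)\times\Rep(Q,\gamma)$.

For a dimension vector $\rho\leq\beta,\gamma$, put $\beta'=\beta-\rho$ and
$\gamma'=\gamma-\rho$. Let $H_\rho$ be the variety of triples $(U,W,\phi)$
such that $\phi\in\Hom_Q(U,W)$ has rank $\rho(x)$ at each vertex $x$. The
families $\phi$ of linear maps with these ranks form an irreducible variety of
dimension $\sum_x\big(\beta(x)\gamma(x)-\beta'(x)\gamma'(x)\big)$. For fixed
$\phi$, the values of $W(a)\phi(ta)-\phi(ha)U(a)$ are exactly the maps that
send the kernel of $\phi(ta)$ into the image of $\phi(ha)$. So the arrow $a$
imposes $\beta(ta)\gamma(ha)-\beta'(ta)\gamma'(ha)$ independent linear
conditions on $(U(a),W(a))$. Thus $H_\rho$ is a vector bundle over the variety
of the $\phi$, and
$$
\dim H_\rho=\dim S+e-\langle\beta',\gamma'\rangle.
$$
The fibers of the finitely many maps $H_\rho\to S$ over a general $(U,W)$
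cover $\Hom_Q(U,W)$, so one of them has dimension greater than $e$. For this
$\rho$ the map $H_\rho\to S$ is dominant and
$\langle\beta',\gamma'\rangle<0$. In particular $\rho\neq0$.

Taking the kernel and cokernel of $\phi$, we see that a general $U$ has a
subrepresentation $U'$ of dimension $\beta'$, and a general $W$ has a quotient
of dimension $\gamma'$. These are closed conditions, because the maps $q$ of
Section~\ref{sec2} are proper. So they hold for all $U$ and all $W$.

Now let $U\in\Rep(Q,\beta)$ and $W'\in\Rep(Q,\gamma')$ be arbitrary. If
$d^U_{W'}$ were surjective, then restricting linear maps to $U'$ would show
that $d^{U'}_{W'}$ is surjective. This is impossible, as
$\langle\beta',\gamma'\rangle<0$. So the induction hypothesis applies to
$(\beta,\gamma')$. Since every $W$ has a quotient of dimension $\gamma'$, the
lemma follows.
\end{proof}

\begin{proposition}\label{propzero}
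If $\langle\beta,\gamma\rangle=0$ and $c=0$, then
$M(\beta,\alpha)=N(\beta,\alpha)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemsch}, every $W\in\Rep(Q,\gamma)$ has a subrepresentation $W'$
whose dimension vector $\delta=\gamma-\varepsilon$ satisfies
$\langle\beta,\delta\rangle>0$.

Let $g_s\in\GL(Q,\gamma)$ act by the scalar $s$ on each $W'(x)$ and trivially
on a complement. The entries of $g_sW$ are polynomials in $s$. So for
$f\in\SI(Q,\gamma)_\sigma$ the function
$f(g_sW)=s^{-\langle\beta,\delta\rangle}f(W)$ is a polynomial in $s$, which
forces $f(W)=0$. Hence $M(\beta,\alpha)=0$.

Next let $(V,U)\in Z$. Take $W=V/U$, and let $V'\subseteq V$ be the preimage
of $W'$. It has dimension $\beta+\delta$ and contains $U$. By (\ref{eqdim})
for the pair $(\beta,\delta)$, the nonempty variety of $\beta$-dimensional
subrepresentations of $V'$ has dimension at least
$\langle\beta,\delta\rangle>0$. So every nonempty fiber of
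$q:Z\to\Rep(Q,\alpha)$ is infinite. It follows that
$\dim q(Z)<\dim Z=\dim\Rep(Q,\alpha)$, and $N(\beta,\alpha)=0$.
\end{proof}

\section{Applications}\label{sec6}

We keep the assumption $\langle\beta,\gamma\rangle=0$. Two inputs of the
original proof have become by-products: the general fiber of $q$ is reduced in
every characteristic (\cite{CB}), and the determinants $c(U,\cdot)$ span
$\SI(Q,\gamma)_\sigma$ (\cite{DW,SV}). We have also obtained the basis of
\cite[Section~7]{DSW}, for every transverse representation.

\begin{corollary}
Every transverse $V$ has exactly $M(\beta,\alpha)$ subrepresentations $U_i$ of
dimension $\beta$, and the $c(U_i,\cdot)$ are a basis of
$\SI(Q,\gamma)_\sigma$. For all $U\in\Rep(Q,\beta)$ and $W\in\Rep(Q,\gamma)$
we have
$$
c(U,W)=\sum_i\frac{c(U,V/U_i)\,c(U_i,W)}{c(U_i,V/U_i)}.
$$
\end{corollary}

\begin{proof}
If $c\neq0$, use Lemma~\ref{lemorth} and Proposition~\ref{propmain}, taking
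$f=c(U,\cdot)$ for the last assertion. If $c=0$, then a transverse $V$ has no
subrepresentation of dimension $\beta$, and Proposition~\ref{propzero}
applies.
\end{proof}

\begin{example}
Let $Q$ be the Kronecker quiver with arrows $a,b$, and let $V$ be as in the
introduction. Take $\beta=(n-r,n-r)$ and $\gamma=(r,r)$. The
$\beta$-dimensional subrepresentations $U_I$ are indexed by the $r$-element
subsets $I$ of $\{1,\dots,n\}$, with $U_I$ spanned by the coordinate vectors
outside $I$. Since the $z_i$ are distinct, $V$ is transverse. Hence
$M(\beta,\alpha)=\binom{n}{r}$.

If $W(a)$ is the identity and $W(b)=\diag(w_1,\dots,w_r)$, then
$c(U_I,W)=\pm\prod_{j\notin I}\prod_{k}(w_k-z_j)$. Let
$\varphi(w_1,\dots,w_r)$ be a symmetric polynomial of degree at most $n-r$ in
each variable. It has degree at most $n-r$ as a polynomial in the elementary
symmetric functions. So it is the restriction of a form of degree $n-r$ in the
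coefficients of $\det(uW(a)+vW(b))$, and such a form is a semi-invariant of
weight $\langle\beta,\cdot\rangle$. With $z_I=(z_i)_{i\in I}$, formula
(\ref{eqmain}) becomes
$$
\varphi(w_1,\dots,w_r)=\sum_{|I|=r}\varphi(z_I)\prod_{j\notin I}
\frac{\prod_{k=1}^r(w_k-z_j)}{\prod_{i\in I}(z_i-z_j)}.
$$
This is the interpolation formula of Chen and Louck (\cite{CL}). For $r=1$ we
are back at (\ref{eqlagrange}).
\end{example}

\begin{thebibliography}{99}

\bibitem{BVW} V.~Baldoni, M.~Vergne, M.~Walter,
\emph{Quiver subrepresentations and the Derksen-Weyman saturation property},
arXiv:2506.23633.

\bibitem{Be} P.~Belkale,
\emph{Invariant theory of $\GL(n)$ and intersection theory of Grassmannians},
Int. Math. Res. Not. {\bf 2004}, no.~69, 3709--3721.

\bibitem{CL} W.~Y.~C.~Chen, J.~D.~Louck,
\emph{Interpolation for symmetric functions},
Adv. Math. {\bf 117} (1996), 147--156.

\bibitem{CB} W.~Crawley-Boevey,
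\emph{Subrepresentations of general representations of quivers},
Bull. London Math. Soc. {\bf 28} (1996), 363--366.

\bibitem{DSW} H.~Derksen, A.~Schofield, J.~Weyman,
\emph{On the number of subrepresentations of a general quiver representation},
J. London Math. Soc. (2) {\bf 76} (2007), 135--147; arXiv:math/0507393.

\bibitem{DW} H.~Derksen, J.~Weyman,
\emph{Semi-invariants of quivers and saturation for Littlewood-Richardson
coefficients}, J. Amer. Math. Soc. {\bf 13} (2000), 467--479.

\bibitem{Fei} J.~Fei,
\emph{Flag varieties of general quiver representations: characteristic classes
and semi-invariants}, arXiv:2607.12458.

\bibitem{Ki} A.~D.~King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford (2) {\bf 45} (1994), 515--530.

\bibitem{SS} G.~Scheja, U.~Storch,
\emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten},
J. Reine Angew. Math. {\bf 278/279} (1975), 174--190.

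\bibitem{S1} A.~Schofield,
\emph{Semi-invariants of quivers},
J. London Math. Soc. (2) {\bf 43} (1991), 385--395.

\bibitem{S2} A.~Schofield,
\emph{General representations of quivers},
Proc. London Math. Soc. (3) {\bf 65} (1992), 46--64.

\bibitem{SV} A.~Schofield, M.~Van den Bergh,
\emph{Semi-invariants of quivers for arbitrary dimension vectors},
Indag. Math. (N.S.) {\bf 12} (2001), 125--138.

\bibitem{Wi} H.~Wiebe,
\emph{\"Uber homologische Invarianten lokaler Ringe},
Math. Ann. {\bf 179} (1969), 257--274.

\end{thebibliography}

\end{document}
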